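\documentclass[10pt,reqno]{amsart}
\usepackage{amssymb,enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{thmy}{Theorem}
\renewcommand{\thethmy}{\Alph{thmy}}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Unbeatable dispersal on temporally variable patches]{Unbeatable dispersal and permanency of age-structured populations in arbitrarily varying environments}
\author{Claude}
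\date{Autonomous unpublished manuscript}

\begin{abstract}
We study competition between dispersal strategies in an age-structured population on several patches with intra-cohort density dependence. The environment may change in an arbitrary, possibly random, way. Movement may be costly and constrained, and a strategy may use the past of the environment but not its future. We prove that an uninvadable strategy always exists. The population it produces is asymptotically unique and attracts the total population of every community that contains the strategy. In time average, it also attracts every community that only approximates the strategy. For stationary ergodic environments we obtain a dichotomy between extinction and permanency, a competitive exclusion theorem, and a characterization of the selected strategy by expected reproductive values.
\end{abstract}

\maketitle
\tableofcontents

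\section{Introduction}

Whether a population persists in a fragmented and fluctuating landscape depends on how its members move. With a suitable pattern of migration it can survive even if every patch is a sink \cite{JY,Katriel,BLSS}. That pattern is itself heritable. A theory of permanency should therefore say which pattern is selected, as well as what follows from a given one.

For a prescribed dispersal matrix, Kozlov, Radosavljevic, Tkachev and Wennergren \cite{KRTW} analysed an age-structured population on $N$ patches in which individuals compete only with their own cohort. They showed that in constant and periodic environments a net reproductive rate separates extinction from convergence to a unique positive state. They treated irregular environments by comparison with periodic ones, and they exhibited two sinks that a well chosen dispersal makes viable. Almost periodic thresholds for related models are studied in \cite{HY}.

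Selection of dispersal is understood mainly for populations without age structure. In a constant environment, strategies that produce an ideal free distribution exclude those that do not \cite{CCL,ALM,CCLS}. Cantrell, Cosner and Lam \cite{CCLam} extended this theory to periodic environments that satisfy a feasibility criterion. In these results movement is free of cost and can equalize fitness. For environments driven by white noise, Evans, Hening and Schreiber \cite{EHS} characterized evolutionarily stable strategies among constant patch preferences. Cantrell, Cosner, Lou and Schreiber \cite{CCLS} asked what the evolutionarily stable dispersal strategies of a stage-structured population are. This leads to the following questions.
\begin{itemize}
\item Is there an uninvadable strategy when movement is costly and constrained, vital rates depend on age, and the environment is irregular and cannot be foreseen?
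\item If so, does it govern the large-time behavior of a community with many competitors, and does it decide permanency?
\end{itemize}
We answer both questions affirmatively for the model of \cite{KRTW}, under a uniform accessibility condition.

Let $u^i(a,t)\in\R^N_+$ be the age distribution of phenotype $i$ over the patches. Its strategy $\sigma^i=(D^i,m^i)$ consists of a dispersal matrix and a fertility matrix, both depending on $(a,t)$. The balance equations and the birth law are
\begin{equation}\label{model}
\begin{gathered}
\partial_tu^i+\partial_au^i=D^iu^i-M(S,a,t)u^i,\qquad S=\sum_iu^i,\\
u^i(0,t)=\int_0^bm^i(a,t)u^i(a,t)\,da,\qquad u^i(a,0)=f^i(a).
\end{gathered}
\end{equation}
Here $b$ is the end of the reproductive period; older cohorts do not affect younger ones. The mortality in patch $k$ is $M_k(S_k(a,t),a,t)$. For one phenotype and diagonal fertility this is the system of \cite{KRTW}. With three or more phenotypes the monotone methods used there are not available.

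Our proofs rest on two observations. First, the relative entropy of a community with respect to a resident is dominated by the density of a single rare mutant. A resident that resists all rare mutants is therefore globally stable. Second, if a weak limit of uninvadable populations failed to be strong, the oscillations would cause extra mortality, and the limiting strategy could invade its own population. This replaces compactness, which is missing here.

Several ingredients are borrowed. Entropy functionals are standard in ideal free theory \cite{CCL,ALM} and for renewal equations \cite{MMP}. The convexity we use goes back to Kingman \cite{Kingman}, and the passage to weak limits is in the spirit of Minty \cite{Minty}. The probabilistic viewpoint comes from log-optimal and universal investment \cite{AC,Algoet} and from survival strategies in market games \cite{AES,Zh}. Optimization by reproductive values in fluctuating environments is reviewed in \cite{MHC}.

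\medskip\noindent\textbf{Outline.}
Section~\ref{sec:main} states the results, and Section~\ref{sec:lin} treats an auxiliary linear model. Section~\ref{sec:exist} constructs an uninvadable strategy. The large-time behavior is studied in Section~\ref{sec:irreg} for irregular environments and in Section~\ref{sec:stat} for stationary ones. Section~\ref{sec:appl} gives two applications.

\medskip\noindent\textbf{Notations.}
Products, quotients and inequalities of vectors are taken coordinatewise, and $\one=(1,\dots,1)$. We write $x(t)=x(\cdot,t)$, $x'=\partial_tx+\partial_ax$, and
\[
\langle x,y\rangle=\sum_k\int_0^bx_ky_k\,da,\quad |x|=\sum_k\int_0^b|x_k|\,da,\quad \|x\|=\sum_k\int_0^b(b-a)|x_k|\,da .
\]
For matrices, $|\cdot|$ sums over all entries. Positive constants independent of time, strategy and chance are denoted by $c,C$, and $A\asymp B$ means $cB\le A\le CB$. The letter $K$ denotes a finite random variable independent of time.

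\section{Main results}\label{sec:main}

\subsection{The structure conditions}
Let $(\Omega,\F,\PP)$ be a probability space with a filtration $(\F_t)_{t\ge0}$, which represents the available information. A \emph{process} is a progressively measurable function of $(a,t,\omega)$, with $a$ as a Borel parameter. If $\Omega$ is a point, the environment is an arbitrary deterministic one. We assume the following throughout.

\begin{enumerate}[label=(H\arabic*)]
\item\label{H1} For each $v\ge0$, $M_k(v,\cdot)$ is a process. It is continuous in $v\ge0$ and $C^2$ in $v>0$. For some $\gamma,C_0>0$,
\[
0\le M_k(0)\le C_0,\quad C_0^{-1}v^{\gamma-1}\le\partial_vM_k\le C_0v^{\gamma-1},\quad|\partial_v^2M_k|\le C_0v^{\gamma-2}.
\]
\item\label{H2} An individual in patch $j$ chooses an action $(d,m)\in\R^N\times\R^N$ from a closed convex set $\A_j(a,t,\omega)\subset[-C_0,C_0]^{2N}$, on which $m\ge0$ and $d_k\ge0$ for $k\ne j$. A \emph{strategy} is a process $\sigma=(D,m)$ whose $j$th columns satisfy $(D_j,m_j)\in\A_j$ for each $j$. At least one strategy exists.
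\item\label{H3} There are $\delta>0$, $a_0\in(0,b)$, an open interval $I_0\subset(0,a_0)$ and a strongly connected digraph on the patches with the following property. Every $(d,m)\in\A_j(a,t,\omega)$ has $m_j\ge\delta$ if $a\ge a_0$, and $d_k\ge\delta$ if $a\in I_0$ and $j\to k$ is an arc.
\end{enumerate}

Condition \ref{H1} includes the logistic law, for which $\gamma=1$. The sets in \ref{H2} can express forbidden routes, maximal rates, death in transit, dispersal of offspring, and trade-offs between migration and reproduction. Condition \ref{H3} is a uniform, and hence stronger, form of the accessibility condition of \cite{KRTW}. No regularity or recurrence in time is assumed.

A \emph{datum} is an $\F_0$-measurable age distribution that is bounded by a constant and almost surely bounded away from zero. A \emph{community} is a solution of \eqref{model} with finitely or countably many phenotypes, where each $f^i$ and $\sum f^i$ are data. A \emph{regime} $(\sigma,n)$ is a community with one phenotype.

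A \emph{field} is a bounded process $\mu\ge0$ with values in $\R^N$. Let $U_{\sigma,\mu}(t,s)$ be the solution operator of the linear system
\begin{equation}\label{lin}
w'=(D-\mu)w,\qquad w(0,t)=\int_0^bmw\,da.
\end{equation}
With $\mu=M(n)$ it describes a rare mutant in the resident population $n$.

\subsection{The unbeatable strategy}

\begin{definition}
A regime $(\sigma^*,n)$ is \emph{uninvadable} if for every strategy $\sigma$
\[
X_\sigma:=\sup_{t\ge0}\frac{|U_{\sigma,M(n)}(t,0)\,n(0)|}{|n(t)|}<\infty\quad\text{almost surely.}
\]
\end{definition}

This excludes even subexponential invasion.

\begin{thmy}\label{thA}
An uninvadable regime exists.
\end{thmy}

We measure the distance between strategies by
\[
\dist(\sigma,\tilde\sigma)=\limsup_{T\to\infty}\frac1T\int_0^T\E|\sigma(t)-\tilde\sigma(t)|\,dt.
\]

\begin{thmy}\label{thB}
Let $(\sigma^*,n)$ be uninvadable, and let $S$ be the total population of a community with arbitrary data.
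\begin{enumerate}[label=\textup{(\roman*)}]
\item If $\sigma^0=\sigma^*$, then almost surely
\[
\lim_{t\to\infty}|S(t)-n(t)|=0\quad\text{and}\quad\inf_{t\ge0}\frac{|u^0(t)|}{|S(t)|}>0.
\]
\item If only $\inf_i\dist(\sigma^i,\sigma^*)=0$, then $\frac1T\int_0^T\E|S(t)-n(t)|\,dt\to0$.
\item If $(\tilde\sigma,\tilde n)$ is also uninvadable, then $|n(t)-\tilde n(t)|\to0$ almost surely.
\end{enumerate}
\end{thmy}

Thus an arbitrarily small amount of $\sigma^*$ keeps a positive share forever and fixes the asymptotic age and space distribution of the whole community. In this sense $\sigma^*$ is unbeatable.

\subsection{The dichotomy for stationary environments}
The environment is \emph{stationary ergodic} if there is a measurable ergodic flow $(\theta_s)_{s\in\R}$ preserving $\PP$ such that $\F_t=\theta_t^{-1}\F_0$, and $M$ and $\A_j$ depend on $(t,\omega)$ only through $\theta_t\omega$. A process is \emph{stationary} if it equals $\hat g(a,\theta_t\omega)$ almost everywhere for some $\F_0$-measurable $\hat g$. Constant, periodic and almost periodic environments arise when $\Omega$ is a point, a circle or the hull. In the first two cases, stationary means time-independent and periodic, respectively. Put
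\begin{equation}\label{Lambda}
\Lambda=\lim_{t\to\infty}\frac1t\sup_\sigma\E\log|U_{\sigma,M(0)}(t,0)\one|.
\end{equation}

\begin{thmy}[The Dichotomy]\label{thC}
In a stationary ergodic environment the limit \eqref{Lambda} exists, and the following hold.
\begin{enumerate}[label=\textup{(\roman*)}]
\item If $\Lambda\le0$, then $\frac1T\int_0^T\E|S(t)|\,dt\to0$ for every community.
\item If $\Lambda>0$, there is an uninvadable regime $(\sigma^*,n^*)$ with $\sigma^*$ and $n^*\gg0$ stationary. The population $n^*$ is the same for all such regimes.
\item Let $\Lambda>0$, and let $\sigma^0=\sigma^*$ compete with stationary strategies $\sigma^1,\dots,\sigma^\ell$. Then $\sum_{i\ge1}|u^i(t)|\to0$ almost surely, unless these competitors alone admit a stationary nonnegative solution of \eqref{model} with total $n^*$.
\end{enumerate}
\end{thmy}

By Theorem~\ref{thB}, if any community is permanent, then so is every community that contains $\sigma^*$. When there is only one strategy, $\Lambda$ is the Malthusian parameter, and (i) and (ii) correspond to the two cases in \cite{KRTW}.

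\subsection{The selected strategy}
The \emph{reproductive value} of a stationary regime $(\sigma^*,n)$ is the function
\begin{equation}\label{phi}
\varphi(s)=\lim_{t\to\infty}\frac{U_{\sigma^*,M(n)}(t,s)^*\one}{|n(t)|},
\end{equation}
where the star on $U$ denotes the adjoint. The limit exists by Section~\ref{sec:value}. It depends on the future of the environment, so we set $\psi(a,t)=\E[\varphi(a,t)\mid\F_t]$.

\begin{thmy}\label{thD}
In a stationary ergodic environment, a stationary regime $(\sigma^*,n)$ is uninvadable if and only if, for every strategy $\sigma$ and every patch $j$,
\begin{equation}\label{maxp}
\psi(a,t)\cdot(D_j-D_j^*)+\psi(0,t)\cdot(m_j-m_j^*)\le0\quad\text{for a.e. }(a,t,\omega).
\end{equation}
\end{thmy}

Two features of the model are essential to our proofs. Competition acts within cohorts, and actions at different ages, places and times can be chosen independently. We make no claim about competition between cohorts, or about one-parameter families of strategies.

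\section{An auxiliary linear model}\label{sec:lin}

\subsection{Subsolutions}
Solutions and subsolutions are bounded and Lipschitz along the characteristics $t-a=\mathrm{const}$, uniformly on bounded time intervals. Equations hold almost everywhere. We call $x$ a \emph{$(\sigma,\mu)$-subsolution with source $g$} if
\[
x'\le(D-\mu)x+g,\qquad x(0,t)\le\int_0^bmx\,da.
\]
Solutions and supersolutions are defined with $=$ and $\ge$. Integration along characteristics leads to a Volterra equation with nonnegative kernel. Hence $U=U_{\sigma,\mu}$ is positive and nonincreasing in $\mu$, and
\begin{equation}\label{duh}
x(t)\le U(t,0)x(0)+\int_0^tU(t,s)g(s)\,ds
\end{equation}
for a subsolution. The reverse inequality holds for a supersolution.

The function $\varphi(s)=U(t,s)^*\one$ solves the adjoint system
\begin{equation}\label{adj}
-\varphi'=(D-\mu)^{\mathsf T}\varphi+m^{\mathsf T}\varphi(0,s),\qquad\varphi(b,s)=0.
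\end{equation}
If $\varphi$ solves \eqref{adj} and $\tilde w$ is a $(\tilde\sigma,\mu)$-solution without source, integration by parts gives
\begin{equation}\label{dual}
\frac d{ds}\langle\varphi,\tilde w\rangle=\langle G,\tilde w\rangle,\qquad G_j=\varphi(a,s)\cdot(\tilde D_j-D_j)+\varphi(0,s)\cdot(\tilde m_j-m_j).
\end{equation}

\begin{lemma}[Merging]\label{merge}
Let the processes $x^i\ge0$ be $(\sigma^i,\mu)$-subsolutions with sources $g^i$. Then, for some strategy $\hat\sigma$, the sum $x=\sum x^i$ is a $(\hat\sigma,\mu)$-subsolution with source $\sum g^i$. The same holds for solutions, and for countable sums that are bounded on bounded time intervals.
\end{lemma}

\begin{proof}
Take $\hat\sigma_j=\sum_i(x^i_j/x_j)\sigma^i_j$ as the $j$th column where $x_j>0$, and the column of a fixed strategy elsewhere. It lies in $\A_j$ by convexity.
\end{proof}

\begin{lemma}[Relative entropy]\label{gre}
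Let $w,\tilde w\gg0$ solve \eqref{lin} with the same strategy $\sigma$ and with fields $\mu,\tilde\mu$. If $H$ is convex and $C^1$, then $z=wH(\tilde w/w)$ is a $(\sigma,\mu)$-subsolution with source $\tilde wH'(\tilde w/w)(\mu-\tilde\mu)$.
\end{lemma}

\begin{proof}
The ratio $r=\tilde w/w$ satisfies
\[
w_kr_k'=\sum_jD_{kj}w_j(r_j-r_k)+(\mu_k-\tilde\mu_k)\tilde w_k.
\]
Since $H(r_k)+H'(r_k)(r_j-r_k)\le H(r_j)$ and $D_{kj}\ge0$ for $j\ne k$, the differential inequality follows. The value $r_k(0,t)$ is the mean of $r_j(a,t)$ with weights $m_{kj}w_j/w_k(0,t)$. Jensen's inequality gives the boundary condition.
\end{proof}

\subsection{Uniform positivity}
Constants may now depend on an upper bound for the fields.

\begin{lemma}\label{harnack}
There is $L>0$ such that, for all $s\ge0$ and $x\ge0$,
\[
U(s+L,s)x\asymp\|x\|\one,\qquad U(t,s)\one\asymp\one\quad(s\le t\le s+L).
\]
\end{lemma}

\begin{proof}
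The transition matrix $Y$ of $y'=(D-\mu)y$ along a characteristic is nonnegative and bounded, and its diagonal entries are at least $c$. By \ref{H3}, all its entries are at least $c$ once the ages in $I_0$ have been crossed. The newborn function $\rho(\tau)=(U(\tau,s)x)(0)$ satisfies
\[
\rho(\tau)=g(\tau)+\int_0^{\min(b,\tau-s)}B(a,\tau)\rho(\tau-a)\,da.
\]
The entries of $B=mY$ lie in $[0,C]$ and are at least $c$ for $a\ge a_0$. The function $g$ counts the offspring of the individuals present at time $s$, and is supported in $[s,s+b]$. An individual of age $a$ has time $b-a$ left, and spends at least $(1-a_0/b)(b-a)$ of it above age $a_0$. Hence $\sum_k\int g_k\asymp\|x\|$.

Let $\chi$ be the indicator of $[a_0,b]$. Choose $l\ge2$ and $L$ with $[L-2b,L]\subset(la_0,lb)$. The convolution power $\chi^{*l}$ is continuous and positive on $(la_0,lb)$. Iterating the renewal equation $l$ times gives
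\[
\rho_k(\tau)\ge c\int\chi^{*l}(\tau-\tau')\sum_jg_j(\tau')\,d\tau'\ge c\|x\|,\qquad s+L-b\le\tau\le s+L.
\]
For these $\tau$ we have $g(\tau)=0$, and Gronwall's inequality gives $\rho_k(\tau)\le C\|x\|$. This proves the first claim.

The upper bound in the second claim is again Gronwall's inequality. For the lower bound, let $t\le s+a_0$. The individuals older than $a_0$ are then survivors from time $s$, so $\rho\ge c\one$ by \ref{H3}. Iterate in steps of length $a_0$.
\end{proof}

Call $f\gg0$ \emph{balanced} if $\sup_{a,k}f_k\le C_1\inf_{a,k}f_k$. The constants below also depend on $C_1$. Every datum is balanced with an $\F_0$-measurable $C_1$, so for a general datum the estimates hold with $\F_0$-measurable constants.

\begin{corollary}\label{shape}
Let $w(t)=U(t,0)f$ with $f$ balanced, let $s\le t$, and let $x\ge0$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item $w(t)\asymp|w(t)|\one$. If $t\le s+L$, then $|w(t)|\asymp|w(s)|$.
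\item $|U(t,s)x|\le C|x|\,|w(t)|/|w(s)|$. If $t\ge s+L$, then $U(t,s)x\asymp\|x\|\,w(t)/|w(s)|$.
\item Let $r_+(t)$ and $r_-(t)$ be the essential supremum and infimum of $U(t,s)x/w(t)$. Then $r_+$ is nonincreasing, $r_-$ is nondecreasing, and $r_+-r_-$ shrinks by a factor $1-c$ over each interval of length $L$.
\end{enumerate}
\end{corollary}

\begin{proof}
Part (a) is immediate from Lemma~\ref{harnack}. It gives $U(s+L,s)x\asymp\|x\|w(s+L)/|w(s)|$, and applying $U(t,s+L)$ proves (b) for $t\ge s+L$. For smaller $t$ use Gronwall's inequality.

The monotonicity in (c) follows from positivity. At time $t$, one of the nonnegative functions $U(t,s)x-r_-w$ and $r_+w-U(t,s)x$ has norm $\|\cdot\|$ at least $\frac12(r_+-r_-)\|w\|$. Apply (b) to that function.
\end{proof}

\begin{lemma}\label{tangent}
Let $w(t)=U_{\sigma,\mu}(t,0)f$ and $\tilde w(t)=U_{\sigma,\tilde\mu}(t,0)f$ with $f$ balanced. For each $t$ there is a function $0\le p\le C$, independent of $\tilde\mu$, such that
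\begin{align}
\log\frac{|\tilde w(t)|}{|w(t)|}&\ge\int_0^t\langle p,\mu-\tilde\mu\rangle\,ds\label{T1}\\
&\ge c\int_0^t\|(\mu-\tilde\mu)_+\|\,ds-C\int_0^t\|(\tilde\mu-\mu)_+\|\,ds-C.\label{T2}
\end{align}
Moreover, for any two strategies,
\begin{equation}\label{T3}
\log\frac{|U_{\tilde\sigma,\mu}(t,0)\one|}{|U_{\sigma,\mu}(t,0)\one|}\le C\int_0^t|\sigma-\tilde\sigma|\,ds.
\end{equation}
\end{lemma}

\begin{proof}
By Lemma~\ref{gre}, $z=-w\log(\tilde w/w)$ is a subsolution with source $w(\tilde\mu-\mu)$ and $z(0)=0$. Jensen's inequality gives $\langle\one,z(t)\rangle\ge-|w(t)|\log(|\tilde w(t)|/|w(t)|)$. So \eqref{duh} yields \eqref{T1} with
\[
p(s)=w(s)\,U_{\sigma,\mu}(t,s)^*\one/|w(t)|.
\]
By Corollary~\ref{shape}, $p\le C$, and $p\asymp b-a$ for $s\le t-L$. This gives \eqref{T2}.

Let $w_\varepsilon$ be the solution with datum $\one$ and strategy $\sigma+\varepsilon(\tilde\sigma-\sigma)$. Its adjoint satisfies $\varphi(s)\le C|w_\varepsilon(t)|/|w_\varepsilon(s)|$. Applying \eqref{dual} to nearby values of $\varepsilon$ gives $\partial_\varepsilon\log|w_\varepsilon(t)|\le C\int_0^t|\sigma-\tilde\sigma|\,ds$. Integrate over $0\le\varepsilon\le1$.
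\end{proof}

\subsection{Bounds for mutants and communities}

\begin{lemma}\label{stop}
Let $w^\sigma(t)=U_{\sigma,\mu}(t,0)f$, let $w^*=w^{\sigma^*}$, and put $X_\sigma=\sup_t|w^\sigma(t)|/|w^*(t)|$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item Suppose $f$ is balanced with a nonrandom constant, and $\E\log(|w^\sigma(t)|/|w^*(t)|)\le C$ for all $\sigma$ and $t$. Then every $X_\sigma$ is almost surely finite.
\item If every $X_\sigma$ is almost surely finite, then $\sup_\sigma\PP(X_\sigma>\lambda)\to0$ as $\lambda\to\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $\tau$ be the first time at which $|w^\sigma|\ge\lambda|w^*|$. Let $\sigma'$ equal $\sigma$ before $\tau$ and $\sigma^*$ afterwards. By Corollary~\ref{shape}(a), $w^{\sigma'}(t)\ge c\lambda w^*(t)$ on $\{\tau\le t\}$. By Lemma~\ref{merge}, $\frac12(w^{\sigma'}+w^*)=w^{\hat\sigma}$ for some strategy $\hat\sigma$. The hypothesis for $\hat\sigma$ gives
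\[
\PP(\tau\le t)\log(1+c\lambda)\le C+\log2.
\]
Let $t\to\infty$ and then $\lambda\to\infty$.

(b) Otherwise there are $\varepsilon>0$ and strategies $\sigma^{(j)}$ with $\PP(X_{\sigma^{(j)}}>4^j)\ge\varepsilon$. Merging gives $\sum_{j\ge1}2^{-j}w^{\sigma^{(j)}}=w^{\hat\sigma}$, and then $\PP(X_{\hat\sigma}=\infty)\ge\varepsilon$.
\end{proof}

\begin{proposition}\label{wp}
The system \eqref{model} has a unique solution. The total $S$ is the population of a regime, and $S\le R\one$ with $R$ depending only on the structure constants and the bound for $\sum f^i$. The comparison principle holds for the equation with one phenotype.
\end{proposition}

\begin{proof}
Freeze $M(v)$ outside a compact subinterval of $(0,\infty)$. The contraction principle along characteristics then gives a unique solution, which is a process and depends continuously on the data. By Lemma~\ref{merge}, $S$ solves the equation with one phenotype.

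Since $vM(v)$ is Lipschitz on bounded sets, the difference between a supersolution and a subsolution of that equation is a supersolution of a linear system. This gives the comparison principle. By \ref{H1}, $Re^{-NC_0a}\one$ is a supersolution for large $R$, so $S\le R\one$. By Lemma~\ref{harnack}, $S$ is bounded away from zero on bounded time intervals. The modification of $M$ can therefore be removed.
\end{proof}

\section{Existence of an uninvadable regime}\label{sec:exist}

\subsection{Relaxed regimes}
To a regime $(\sigma,v)$ with $v\le R\one$ attach the process
\[
Z=\bigl(v,\ M(v),\ vM(v),\ D\diag v,\ m\diag v\bigr).
\]
Let $\Z$ be the closed convex hull of all these processes in $L^2(e^{-t}da\,dt\,d\PP)$. It is weakly compact.

\begin{lemma}\label{relax}
Every element of $\Z$ has the form $(S,\bar\mu,\nu S,D\diag S,m\diag S)$, where $\sigma=(D,m)$ is a strategy, $\bar\mu,\nu\ge M(0)$ are fields, and $S\ge0$ solves \eqref{lin} with strategy $\sigma$ and field $\nu$. Moreover,
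\begin{equation}\label{defect}
|\bar\mu_k-M_k(S_k)|\le C(\nu_k-\bar\mu_k)\quad\text{where }S_k>0,
\end{equation}
and $\bar\mu_k=M_k(0)$ where $S_k=0$.
\end{lemma}

\begin{proof}
An element of $\Z$ is an almost everywhere limit of convex combinations. It therefore inherits every closed convex pointwise constraint on the processes $Z$. It also inherits the balance equation and the birth law, which are linear in $Z$.

In particular, the $j$th columns of its last two components lie in $S_j\A_j$, and its third component lies between $M(0)S$ and $CS$. Dividing by $S$ defines $\sigma$ and $\nu$. Where this is impossible we use a fixed strategy and $M(0)$. The last assertion follows from $M_k(v)-M_k(0)\le\varepsilon+C_\varepsilon v$.

For \eqref{defect}, we claim that for $v\ge0$ and $s>0$
\begin{equation}\label{taylor}
s\,\bigl|M_k(v)-M_k(s)-\partial_vM_k(s)(v-s)\bigr|\le C(v-s)\bigl(M_k(v)-M_k(s)\bigr).
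\end{equation}
If $s/2\le v\le2s$, the left side is at most $Cs^{\gamma-1}(v-s)^2$, while $(v-s)(M_k(v)-M_k(s))\ge cs^{\gamma-1}(v-s)^2$. Otherwise $s\le2|v-s|$ and $s\,\partial_vM_k(s)\le C|M_k(v)-M_k(s)|$. This proves the claim.

For each $s$, \eqref{taylor} is a convex constraint on $(v,M_k(v),vM_k(v))$. It thus holds for $(S_k,\bar\mu_k,\nu_kS_k)$, for all $s$ simultaneously. The choice $s=S_k$ gives \eqref{defect}.
\end{proof}

We write $(\sigma,S,\bar\mu,\nu)$ for an element of $\Z$. By \eqref{defect}, $\nu\ge\bar\mu$. If $\nu=\bar\mu$, then both equal $M(S)$.

In the rest of this section the datum of every regime is $\one$, and $w^{\sigma,\mu}(t)=U_{\sigma,\mu}(t,0)\one$.

\begin{lemma}\label{lsc}
Suppose that a net of regimes $(\sigma_\alpha,v_\alpha)$ converges weakly in $\Z$ to $(\sigma^*,S,\bar\mu,\nu)$. Then, for each strategy $\sigma$ and each $t$,
\[
\E\log\frac{|w^{\sigma,\bar\mu}(t)|}{|S(t)|}\le\liminf_\alpha\E\log\frac{|w^{\sigma,M(v_\alpha)}(t)|}{|v_\alpha(t)|}.
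\]
\end{lemma}

\begin{proof}
The limit has datum $\one$, so $|S(t)|$ is bounded below by a positive constant depending on $t$. By \eqref{T1} and the concavity of the logarithm, the expectation on the right is at least the one on the left plus
\[
\E\int_0^t\langle p,\bar\mu-M(v_\alpha)\rangle\,ds-\E\frac{|v_\alpha(t)|-|S(t)|}{|S(t)|},
\]
where $p$ is bounded and independent of $\alpha$. The first term tends to zero. So does the second, because the functions $t\mapsto|v_\alpha(t)|$ are uniformly Lipschitz and hence $|v_\alpha(t)|\to|S(t)|$ weakly in $L^2(\PP)$.
\end{proof}

\subsection{A finite horizon}

\begin{proposition}\label{finite}
For each $T$ there is a regime $(\sigma_T,n_T)$ such that
\[
\E\log\frac{|w^{\sigma,M(n_T)}(t)|}{|n_T(t)|}\le C\qquad\text{for all $\sigma$ and all }t\le T,
\]
with $C$ independent of $T$.
\end{proposition}

\begin{proof}
Let $F=\{\sigma^1,\dots,\sigma^\ell\}$ be a finite set of strategies. For $\lambda$ in the unit simplex, let $S_\lambda$ be the total population of \eqref{model} with $f^i=\lambda_i\one$, and put
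\[
\pi_i(\lambda)=\E\frac{|w^{\sigma^i,M(S_\lambda)}(T)|}{|S_\lambda(T)|}.
\]
These functions are continuous, and $\sum\lambda_i\pi_i=1$. As in Nash's argument \cite{Nash}, set $g_i=(\pi_i-1)_+$ and take a fixed point of $\lambda_i\mapsto(\lambda_i+g_i)/(1+\sum g_j)$. There $g_i=\lambda_i\sum g_j$. If $\sum g_j>0$, then $\pi_i>1$ whenever $\lambda_i>0$, which is impossible. So all $\pi_i\le1$.

Write $v_F=S_\lambda$ for this $\lambda$; it is the population of a regime. By Jensen's inequality,
\[
\E\log\bigl(|w^{\sigma,M(v_F)}(T)|/|v_F(T)|\bigr)\le0\qquad(\sigma\in F).
\]
Order the sets $F$ by inclusion and take a weakly convergent subnet, with limit $(\sigma_T,S,\bar\mu,\nu)$. Lemma~\ref{lsc} gives
\begin{equation}\label{nashT}
\E\log\bigl(|w^{\sigma,\bar\mu}(T)|/|S(T)|\bigr)\le0\quad\text{for every strategy }\sigma.
\end{equation}

Now take $\sigma=\sigma_T$. We have
\[
w^{\sigma_T,\bar\mu}(T)-S(T)=\int_0^TU_{\sigma_T,\bar\mu}(T,s)\bigl[(\nu-\bar\mu)S\bigr](s)\,ds\ge0,
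\]
and by \eqref{nashT} this vanishes. By Lemma~\ref{harnack}, $U$ annihilates no nonzero nonnegative function. Hence $\nu=\bar\mu=M(S)$ on $[0,T]$. On that interval $S$ is thus the population $n_T$ of the regime with strategy $\sigma_T$.

Finally, let $\sigma'$ equal $\sigma$ until time $t$ and $\sigma_T$ afterwards. Corollary~\ref{shape}(a) gives
\[
w^{\sigma',M(n_T)}(T)\ge c\,\frac{|w^{\sigma,M(n_T)}(t)|}{|n_T(t)|}\,n_T(T).
\]
Apply \eqref{nashT} to $\sigma'$.
\end{proof}

\subsection{Proof of Theorem~\ref{thA}}
Let $(\sigma^*,S,\bar\mu,\nu)$ be a weak limit point of $(\sigma_T,n_T)$ as $T\to\infty$. By Lemma~\ref{lsc},
\begin{equation}\label{logb}
\E\log\bigl(|w^{\sigma,\bar\mu}(t)|/|S(t)|\bigr)\le C\quad\text{for all }\sigma,t.
\end{equation}
Take $\sigma=\sigma^*$ and use \eqref{T2} together with $S=w^{\sigma^*,\nu}$. This gives $\E\int_0^\infty\|\nu-\bar\mu\|\,dt<\infty$. By \eqref{defect}, a suitable multiple $e$ of $\nu-\bar\mu$ satisfies, coordinatewise,
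\begin{equation}\label{err}
-e\le\bar\mu-M(S)\le\nu-M(S)\le e,\qquad\int_0^\infty\|e\|\,dt<\infty\ \text{ a.s.}
\end{equation}
By \eqref{T2} again, $|S|\le|w^{\sigma^*,\bar\mu}|\le K|S|$. So \eqref{logb} and Lemma~\ref{stop}(a) give, for each $\sigma$,
\begin{equation}\label{ex1}
\sup_t|w^{\sigma,\bar\mu}(t)|/|S(t)|<\infty\quad\text{a.s.}
\end{equation}

Let $n$ be the solution of the nonlinear equation with strategy $\sigma^*$ and datum $\one$. It remains to replace $(S,\bar\mu)$ by $(n,M(n))$ in \eqref{ex1}.

The function $n^-=w^{\sigma^*,\nu+e}$ satisfies $n^-\le S$, so $\nu+e\ge M(S)\ge M(n^-)$. Thus $n^-$ is a subsolution of the nonlinear equation, and $n^-\le n$. From \eqref{T2} and \eqref{err} we get
\begin{equation}\label{ex2}
|S(t)|\le K|n^-(t)|\le K|n(t)|.
\end{equation}

Next, put $\tilde\nu_k=M_k(n_k)$ where $n_k<S_k$, and $\tilde\nu_k=\nu_k$ elsewhere. Since $m$ and the off-diagonal entries of $D$ are nonnegative, $\min(n,S)$ is a $(\sigma^*,\tilde\nu)$-supersolution. Hence $w^{\sigma^*,\tilde\nu}\le S=w^{\sigma^*,\nu}$. Also $(\tilde\nu-\nu)_+\le(M(S)-\nu)_+\le e$. Therefore \eqref{T2} yields
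\[
\int_0^\infty\|(\nu-\tilde\nu)_+\|\,dt<\infty\quad\text{a.s.}
\]
Considering separately the sets $n_k<S_k$ and $n_k\ge S_k$, we find $(\bar\mu-M(n))_+\le(\nu-\tilde\nu)_++e$. One more application of \eqref{T2} gives
\[
|w^{\sigma,M(n)}(t)|\le K|w^{\sigma,\bar\mu}(t)|\quad\text{for all }\sigma,t.
\]
Together with \eqref{ex1} and \eqref{ex2}, this shows that $(\sigma^*,n)$ is uninvadable. \qed

\section{Irregularly varying environment}\label{sec:irreg}

We prove Theorem~\ref{thB}. Put $\mu=M(n)$, $\tilde\mu=M(S)$ and
\[
\Delta=(S-n)(\tilde\mu-\mu).
\]
Since $S$ and $n$ are bounded, \ref{H1} gives
\begin{equation}\label{coerc}
\Delta_k\ge c|S_k-n_k|^\kappa,\qquad\kappa=1+\max(1,\gamma).
\end{equation}
Let $y\ge0$ be the $(\sigma^*,\mu)$-solution with source $\Delta$ and $y(0)=0$. By Corollary~\ref{shape}(b) and the boundedness of $n$,
\begin{equation}\label{ybound}
\int_0^{t-L}\|\Delta(s)\|\,ds\le K\frac{|y(t)|}{|n(t)|}.
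\end{equation}

\subsection{Communities that contain the unbeatable strategy}

\begin{proof}[Proof of \textup{(i)} and \textup{(iii)}]
Let $H(r)=r-1-\log r\ge0$. By Lemma~\ref{gre}, $z=nH(u^0/n)$ is a $(\sigma^*,\mu)$-subsolution with source $(u^0-n)(\mu-\tilde\mu)$. For $i\ge1$, $u^i$ is a $(\sigma^i,\mu)$-solution with source $u^i(\mu-\tilde\mu)$. These sources add up to $-\Delta$. By Lemma~\ref{merge},
\[
h=z+\sum_{i\ge1}u^i+y
\]
is a $(\hat\sigma,\mu)$-subsolution without source, for some strategy $\hat\sigma$. In other words, $h$ is dominated by a rare mutant of the resident $n$. Since $h(0)\le Kn(0)$,
\[
|h(t)|\le KX_{\hat\sigma}|n(t)|\quad\text{for all }t,\qquad X_{\hat\sigma}<\infty\text{ a.s.}
\]

By Jensen's inequality, $|z|\ge|n|H(|u^0|/|n|)$. Hence $|u^0|/|n|$ stays in a compact subset of $(0,\infty)$, and $\sum_{i\ge1}|u^i|/|n|$ is bounded. This gives $\inf_t|u^0|/|S|>0$.

By \eqref{ybound}, $\int_0^\infty\|\Delta\|\,dt<\infty$. Let $\beta(\tau)=\max_k\sup_a|S_k-n_k|(a,\tau+a)$. The function $S-n$ is uniformly Lipschitz along characteristics. So on the characteristic starting at $\tau$, one of its coordinates has modulus at least $\beta(\tau)/2$ on an age interval of length at least $c\beta(\tau)$. By \eqref{coerc}, $\int_0^\infty\beta^{\kappa+2}\,d\tau<\infty$. H\"older's inequality now gives
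\[
|S(t)-n(t)|\le N\int_{t-b}^t\beta(\tau)\,d\tau\to0.
\]
This proves (i). For (iii), apply (i) twice to a community that contains both $\sigma^*$ and $\tilde\sigma$.
\end{proof}

\subsection{Communities that approximate it}

\begin{proof}[Proof of \textup{(ii)}]
Let $u(t)=U_{\sigma^*,\tilde\mu}(t,0)n(0)$. This is a rare $\sigma^*$-mutant in the community. Fix $\eta>0$ and $T\ge1/\eta$. Let $\tau$ be the first time at which $|u|\ge e^{\eta T}|n|$, or $\tau=T$ if this does not happen before $T$.

By Corollary~\ref{shape}(a) there is an $\F_0$-measurable $K_0$ such that
\[
z=n\bigl(\eta T+K_0-\log(u/n)\bigr)\ge0\quad\text{on }[0,\tau].
\]
By Lemma~\ref{gre}, $z$ is a $(\sigma^*,\mu)$-subsolution with source $n(\tilde\mu-\mu)$. The total $S$ is a solution in the field $\mu$, for its own strategy, with source $S(\mu-\tilde\mu)$. These two sources add up to $-\Delta$. Hence on $[0,\tau]$ the sum $z+S+y$ is a $(\hat\sigma,\mu)$-subsolution without source, for some $\hat\sigma$ that we continue by $\sigma^*$ after $\tau$. Its initial value is at most $K\eta T\,n(0)$. With \eqref{ybound} we obtain
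\begin{equation}\label{robust}
\frac{|S(\tau)|}{|n(\tau)|}+\int_0^{\tau-L}\|\Delta\|\,ds\le K\eta T\,X_{\hat\sigma}.
\end{equation}
Here $K$ does not depend on $\eta$ or $T$. The strategy $\hat\sigma$ does, but the variables $X_{\hat\sigma}$ are uniformly tight by Lemma~\ref{stop}(b).

Fix $i$ and put $d_T=\int_0^T|\sigma^i-\sigma^*|\,dt$. By \eqref{T3},
\[
|u(t)|\le K_ie^{Cd_T}|u^i(t)|\le K_ie^{Cd_T}|S(t)|\qquad(t\le T).
\]
On $\{\tau<T\}$, \eqref{robust} then gives $e^{\eta T}\le K_ie^{Cd_T}K\eta TX_{\hat\sigma}$. By tightness and Markov's inequality,
\[
\limsup_{T\to\infty}\PP(\tau<T)\le\limsup_{T\to\infty}\PP(Cd_T>\eta T/2)\le\frac{2C}\eta\dist(\sigma^i,\sigma^*).
\]
Taking the infimum over $i$ shows that $\PP(\tau<T)\to0$.

Since $\eta$ is arbitrary, \eqref{robust} now implies that $\frac1T\int_0^T\|\Delta\|\,dt\to0$ in probability. It is bounded, so it converges in mean. The claim follows from \eqref{coerc}, H\"older's inequality and the bound $|S-n|\le\varepsilon^{-1}\|S-n\|+C\varepsilon$.
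\end{proof}

\section{Stationary environment}\label{sec:stat}

\subsection{Time averages}
For $s\ge0$ define
\[
(\Theta_sg)(a,t,\omega)=g(a,t+s,\theta_{-s}\omega),\qquad A_Tg=\frac1T\int_0^T\Theta_sg\,ds.
\]
The shift $\Theta_s$ maps strategies to strategies and regimes to regimes. Conversely, any strategy can be transported forward in time: $\sigma(a,t-s,\theta_s\omega)$ is admissible for $t\ge s$. We call it the copy of $\sigma$ started at $s$.

A bounded process is stationary exactly when it is invariant almost everywhere under all $\Theta_s$. In particular, weak limit points of $A_Tg$ as $T\to\infty$ are stationary.

Let $V(t)$ be the supremum in \eqref{Lambda}. Corollary~\ref{shape}(a) and shifting give $V(t+s)\le V(t)+V(s)+C$. Hence the limit $\Lambda$ exists.

\begin{lemma}\label{avg}
Let $Z$ be attached to a regime, and let $(\sigma,S,\bar\mu,\nu)\in\Z$ be a weak limit point of $A_TZ$. Then either $S\equiv0$, or all four processes are stationary, $S(0)$ is balanced with a nonrandom constant, and
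\begin{equation}\label{zero}
\E\log\bigl(|S(t)|/|S(0)|\bigr)=0\quad\text{for all }t.
\end{equation}
\end{lemma}

\begin{proof}
By Lemma~\ref{harnack}, $S(t)\ne0$ if and only if $S(0)\ne0$. This event is therefore invariant, and has probability $0$ or $1$. In the second case $S(L)$ is balanced with a nonrandom constant, and by stationarity so is $S(0)$. Then $\sigma$ and $\nu$ are quotients of stationary processes.

The variables $\log|S(t)|$ and $\log|S(0)|$ have the same law, and their difference is bounded. Truncate both at $\pm k$ and let $k\to\infty$. Dominated convergence gives \eqref{zero}.
\end{proof}

\subsection{Proof of Theorem~\ref{thC}}
(i) Suppose that the time averages of some community do not tend to zero. Then Lemma~\ref{avg} provides a limit with $S\gg0$. We have $\nu\gg M(0)$. Indeed, $\nu_k=M_k(0)$ would force $\bar\mu_k=\nu_k$, and then $M_k(S_k)=M_k(0)$ by \eqref{defect}. Compare the fields $\nu$ and $M(0)$ in \eqref{T2}, and use \eqref{zero}. This gives
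\[
V(t)\ge ct\,\E\|\nu-M(0)\|-C,
\]
where the expectation does not depend on time. So $\Lambda>0$.

(ii) Take an uninvadable regime from Theorem~\ref{thA}, and let $\mu$ be its field. Let $(\sigma^*,S,\bar\mu,\nu)$ be a weak limit point of its time averages. We claim that
\begin{equation}\label{statb}
\E\log|U_{\sigma,\bar\mu}(t,0)\one|\le C\quad\text{for all }\sigma,t.
\end{equation}

Fix $\sigma$ and $t>0$, and put $g(s)=\E\log|U_{\sigma,\Theta_s\mu}(t,0)\one|$. For $0\le r<t$, let $\hat\sigma$ be a strategy that on each interval $[r+it,r+(i+1)t)$ is the copy of $\sigma$ started at $r+it$. By Corollary~\ref{shape}(a),
\[
\sum_{i=0}^{I-1}g(r+it)\le CI+C_t+\E\log|U_{\hat\sigma,\mu}(r+It,0)\one|,
\]
where $C$ does not depend on $t$. The last logarithm is at most $C_tI$. By uninvadability it is also almost surely bounded above in $I$. Fatou's lemma gives
\[
\limsup_{I\to\infty}\frac1I\sum_{i<I}g(r+it)\le C.
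\]
Integrating over $r$, we obtain $\limsup_T\frac1T\int_0^Tg\,ds\le C$. On the other hand, \eqref{T1} gives
\[
\frac1T\int_0^Tg\,ds\ge\E\log|U_{\sigma,\bar\mu}(t,0)\one|+\E\int_0^t\langle p,\bar\mu-A_T\mu\rangle\,ds.
\]
The last term tends to zero along the subnet, which proves \eqref{statb}.

If $S\equiv0$, then $\bar\mu=M(0)$, and \eqref{statb} contradicts $\Lambda>0$. So $S\gg0$. By \eqref{zero} and \eqref{statb},
\[
\E\log\frac{|U_{\sigma,\bar\mu}(t,0)S(0)|}{|S(t)|}\le C\quad\text{for all }\sigma,t.
\]
For $\sigma=\sigma^*$, \eqref{T2} gives $ct\,\E\|\nu-\bar\mu\|\le C$ for all $t$. Hence $\nu=\bar\mu=M(S)$, and $(\sigma^*,S)$ is a stationary regime. It is uninvadable by Lemma~\ref{stop}(a). We put $n^*=S$.

If $\tilde n$ is the population of another stationary uninvadable regime, then $|n^*(t)-\tilde n(t)|$ tends to zero by Theorem~\ref{thB}(iii). Its law does not depend on $t$, so it vanishes.

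(iii) Put $\mu=M(n^*)$, and let $\bar u^i$ be weak limits of $A_Tu^i$ along a common subnet. The strategies are stationary, and $\E|S(t)-n^*(t)|\to0$ by Theorem~\ref{thB}(i). So each $\bar u^i$ is a stationary $(\sigma^i,\mu)$-solution, and $\sum_{i\ge0}\bar u^i=n^*$.

By Corollary~\ref{shape}(c) and stationarity, $\bar u^0=\zeta n^*$ with $\zeta$ independent of age, patch and time. By ergodicity $\zeta$ is a constant in $[0,1]$. If $\zeta<1$, the functions $\bar u^i/(1-\zeta)$, $i\ge1$, form the exceptional solution in the statement.

Otherwise $\zeta=1$ for every subnet. Then there are times $t_j\to\infty$ at which $\sum_{i\ge1}|u^i|$ and $|u^0-n^*|$ tend to zero in probability. Let
\[
h=n^*H(u^0/n^*)+\sum_{i\ge1}u^i,\qquad H(r)=r-1-\log r.
\]
In Section~\ref{sec:irreg} we saw that $u^0/n^*$ is bounded below, and that $h$ is a $(\hat\sigma,\mu)$-subsolution with source $-\Delta\le0$ for some $\hat\sigma$. The first fact gives $|h|\le K|u^0-n^*|+\sum_{i\ge1}|u^i|$. Since the law of $|n^*(t)|>0$ is fixed, $\varepsilon_j=|h(t_j)|/|n^*(t_j)|\to0$ in probability.

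Let $\sigma^{(j)}$ equal $\sigma^*$ before $t_j$ and $\hat\sigma$ afterwards. By Corollary~\ref{shape}(b),
\[
\limsup_{t\to\infty}\frac{|h(t)|}{|n^*(t)|}\le C\varepsilon_jX_{\sigma^{(j)}}.
\]
The right side tends to zero in probability by Lemma~\ref{stop}(b). So the left side vanishes almost surely. \qed

\subsection{Proof of Theorem~\ref{thD}}\label{sec:value}
Put $\mu=M(n)$. As in Lemma~\ref{avg}, $n(0)$ is balanced with a nonrandom constant. By Corollary~\ref{shape}(b) and (c), the quotient $|U_{\sigma^*,\mu}(t,s)x|/|n(t)|$ converges as $t\to\infty$, uniformly over $x\ge0$ with $|x|\le1$. Hence the limit \eqref{phi} exists in $L^\infty$. It is stationary, solves \eqref{adj}, and satisfies
\[
\langle\varphi,n\rangle=1,\qquad\varphi(a,t)\asymp(b-a)\one/|n(t)|.
\]
For a strategy $\sigma$, let $G^\sigma$ be the function in \eqref{dual} for the pair $\sigma^*,\sigma$. Then $|n(t)|G^\sigma$ is bounded, and the left side of \eqref{maxp} is $\E[G_j^\sigma\mid\F_t]$.

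Assume \eqref{maxp}, and let $w(t)=U_{\sigma,\mu}(t,0)n(0)$. Since $w\ge0$ is a process, \eqref{dual} gives $\E\langle\varphi,w\rangle(t)\le1$. We have $\langle\varphi,w\rangle\asymp|w|/|n|$. So Jensen's inequality and Lemma~\ref{stop}(a) show that the regime is uninvadable.

Conversely, let \eqref{maxp} fail for some $\sigma$ on a set of positive measure in $\{t<t_0\}$. Replace $\sigma_j$ by $\sigma_j^*$ wherever \eqref{maxp} holds for $j$. Then
\[
g:=\E\int_0^{t_0}\langle G^\sigma,n\rangle\,dt>0.
\]
Continue $\sigma$ beyond $t_0$ by its copies started at $t_0,2t_0,\dots$. Let $w$ be the solution in the field $\mu$ with datum $n(0)$ and strategy $\sigma^*+\varepsilon(\sigma-\sigma^*)$.

By Gronwall's inequality and Corollary~\ref{shape}(a),
\[
w(t)=(1+O(\varepsilon))\,U_{\sigma^*,\mu}(t,s)w(s)\quad\text{for }s\le t\le s+L.
\]
Put $q=\sup(w/n)/\inf(w/n)-1$. Then $q(0)=0$, and Corollary~\ref{shape}(c) gives $q(s+L)\le(1-c)q(s)+C\varepsilon$. Hence $q\le C\varepsilon$ at all times, that is, $w=(1+O(\varepsilon))\langle\varphi,w\rangle n$. Now \eqref{dual} becomes
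\[
\frac d{dt}\log\langle\varphi,w\rangle=\varepsilon\langle G^\sigma,n\rangle+O(\varepsilon^2).
\]
By stationarity, $\E\log\langle\varphi,w\rangle(It_0)\ge I(\varepsilon g-C\varepsilon^2t_0)$. For small $\varepsilon$ this grows linearly in $I$. The logarithm itself is at most $CIt_0$. By Fatou's lemma, $|w|/|n|$ is unbounded with positive probability, so the regime is not uninvadable. \qed

\section{Applications}\label{sec:appl}

\subsection{Costly migration}
Let the fertilities be given. Suppose that an individual in patch $j$ leaves for patch $k$ at a rate $r_{kj}\in[r_{\min},r_{\max}]$ of its choice, where $r_{\min}>0$, and survives the journey with probability $s_{kj}\in(0,1]$. Then
\[
D_{kj}=s_{kj}r_{kj}\quad(k\ne j),\qquad D_{jj}=-\sum_{k\ne j}r_{kj}.
\]
In a stationary ergodic environment, Theorem~\ref{thC} shows that some choice of rates sustains the population if and only if $\Lambda>0$, whether or not any patch is a source. By Theorem~\ref{thD}, the selected rates are
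\[
r_{kj}=r_{\max}\ \text{ where }s_{kj}\psi_k>\psi_j,\qquad r_{kj}=r_{\min}\ \text{ where }s_{kj}\psi_k<\psi_j.
\]
Intermediate rates occur only where $s_{kj}\psi_k=\psi_j$. The quantity that is equalized is thus the expected reproductive value, net of the cost of travel, and only where the constraints allow it. This answers the question of \cite{CCLS} for age structure with intra-cohort competition.

\subsection{Selection without knowledge of the environment}
The strategy $\sigma^*$ depends on the law of the environment. The last result shows that a community need not know this law.

Let $\Omega$ be the space of right-continuous paths $(\xi_t)_{t\in\R}$ in a compact metric space, with the shift flow and the natural filtration. Let $M$ and $\A_j$ depend on $(t,\omega)$ only through $\xi_t$. Assume that the nearest-point projection $\Pi_j(a,\xi)$ onto $\A_j(a,\xi)$ is Borel in all its arguments. Consider the countably many finite-memory strategies
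\begin{equation}\label{memory}
\sigma_j(a,t)=\Pi_j(a,\xi_t)\,g_j(a,\xi_{t-s_1},\dots,\xi_{t-s_l}).
\end{equation}
Here $l\ge1$, the $s_i\ge0$ are rational, and each $g_j$ runs through a countable uniformly dense set of continuous $\R^{2N}$-valued functions.

\begin{corollary}
Fix a community that contains all the strategies \eqref{memory}. Then, for every shift-invariant ergodic law $\PP$,
\[
\frac1T\int_0^T\E|S(t)-n^*(t)|\,dt\to0,
\]
where $n^*$ is the uninvadable stationary population for $\PP$ if $\Lambda>0$, and $n^*=0$ if $\Lambda\le0$.
\end{corollary}

\begin{proof}
If $\Lambda\le0$, this is Theorem~\ref{thC}(i). Otherwise $\sigma^*=\hat\sigma(a,\theta_t\omega)$ with $\hat\sigma$ being $\F_0$-measurable. Continuous functions of $a$ and finitely many $\xi_{-s_i}$ are dense in $L^1(da\,d\PP)$ among such functions. The projections are nonexpansive and fix $\sigma^*$. Hence $\inf_i\dist(\sigma^i,\sigma^*)=0$, and Theorem~\ref{thB}(ii) applies.
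\end{proof}

\end{document}
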